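# A short proof of the classification of $D$-flat steady Ricci solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao and Yu proved that a complete gradient steady Ricci soliton with vanishing $D$-tensor is Ricci-flat or is the Bryant soliton. We give an elementary proof, valid in all dimensions $n\ge3$. It rests on a planar system of ordinary differential equations that holds along each gradient line of the potential. The only result about solitons that we quote is the existence of the Bryant soliton.

## 1. Introduction

A gradient steady Ricci soliton is a connected Riemannian manifold $(M^n,g)$ with a smooth function $F$ such that
$$\operatorname{Ric}=\nabla^2F .$$
Let $R$ be the scalar curvature, and put $A=\operatorname{Ric}-\frac{R}{2(n-1)}g$ and $E=\operatorname{Ric}-\frac R2g$. The $D$-tensor of Cao and Chen [4, 5] is
$$D_{ijk}=\frac{A_{ik}\nabla_jF-A_{jk}\nabla_iF}{n-2}+\frac{(g_{ik}E_{jl}-g_{jk}E_{il})\nabla_lF}{(n-1)(n-2)} .$$

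For each $n\ge3$ there is a complete, rotationally symmetric gradient steady soliton on $\mathbb R^n$, with radial potential, that is not Ricci-flat. This is the *Bryant soliton* ([1], [9, Chapter 1]).

**Theorem.** *Let $(M^n,g,F)$, $n\ge3$, be a complete gradient steady Ricci soliton with $D=0$. Then one of the following holds.*

1. *$g$ is Ricci-flat and $F$ is constant.*
2. *$(M,g)$ is a Riemannian product $N^{n-1}\times\mathbb R$ with $N$ Ricci-flat, and $F$ is a nonconstant linear function on the second factor.*
3. *$(M,g)$ is isometric, up to scaling, to the Bryant soliton.*

This contains the main theorem of Cao and Yu [6, Theorem 1.1], which is stated for noncompact $M$ with $n\ge5$ and allows a quotient in the second case.

### Previous work

Locally conformally flat steady solitons were classified by Cao–Chen [4] and, for $n\ge4$, independently by Catino–Mantegazza [7]. In dimensions three and four, the theorem follows from this classification and [5]. Under the assumptions that $\operatorname{Ric}>0$ and that $R$ attains its maximum, it was proved in [3].

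I know of two proofs of the general case.

The proof of Cao and Yu [6] starts from the local structure theorem of [3, 5]: near a regular level of $F$, the metric is a warped product with Einstein fibre. They use real analyticity to continue this structure across critical levels. They then treat the possible global warped products by cases, using the sign of the Einstein constant and B.-L. Chen's theorem [8] that $R\ge0$. Finally they quote [4, 7] to identify the rotationally symmetric case.

Kim [12] classifies the complete steady solitons with harmonic Weyl tensor, which by [5] include those with $D=0$. His proof also fits local models together by analyticity and then reduces to the locally conformally flat classification. The recent work [13] uses the Cao–Yu theorem as an input.

### What is new

The contribution of this note is the proof. It does not use the local structure theorem, analyticity, continuation across critical levels, Chen's theorem, or any earlier classification or uniqueness theorem. The Weyl and Cotton tensors do not appear, and neither does the intrinsic curvature of the level sets.

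The key step is Lemma 1, where completeness forces $\operatorname{Ric}\ge0$ by an argument along a single geodesic. Unless $g$ is Ricci-flat, this produces a nondegenerate minimum of $F$. One application of Gronwall's inequality then gives both the rotational symmetry and the identification with the Bryant soliton.

Some ingredients are known, and we reprove them. Identity (1) below is due to Hamilton [11], and (2) is due to Cao and Chen [4, 5]. The study of rotationally symmetric solitons through a planar system goes back to Bryant [1]. The function $w$ below is the generalized mean curvature used for cohomogeneity one solitons in [2, 10]. In that symmetric setting, with a singular orbit given in advance, analogues of the inequalities in Lemma 1 appear in [2, Propositions 1.13 and 1.14]. Here we assume neither symmetry nor the existence of a critical point.

## 2. The equations along a gradient line

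Put $m=n-1\ge2$. The contracted Bianchi identity and the Ricci identity give
$$\tfrac12\,dR=\operatorname{div}\nabla^2F=d\Delta F+\operatorname{Ric}(\nabla F,\cdot)=dR+\tfrac12\,d|\nabla F|^2 .$$
Hence there is a constant $C$ with
$$R+|\nabla F|^2=C. \tag{1}$$

On the open set $\Omega=\{\nabla F\ne0\}$ define
$$u=|\nabla F|,\qquad \nu=\frac{\nabla F}{u},\qquad \lambda=\operatorname{Ric}(\nu,\nu),\qquad \mu=\frac{R-\lambda}{m}.$$
For $X,Y\perp\nu$, the definition of $D$ gives
$$D(X,\nu,\nu)=\frac um\operatorname{Ric}(X,\nu),\qquad D(X,\nu,Y)=\frac{u}{n-2}\big(\operatorname{Ric}(X,Y)-\mu\, g(X,Y)\big).$$
So $D=0$ implies that the Ricci endomorphism satisfies
$$\operatorname{Ric}(\nu)=\lambda\nu,\qquad \operatorname{Ric}(X)=\mu X\quad(X\perp\nu). \tag{2}$$
This is the only use of the hypothesis $D=0$.

Set $h=\mu/u$. Splitting the soliton equation $\nabla(u\nu)=\operatorname{Ric}$ into its components along $\nu$ and orthogonal to $\nu$, we get
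$$\nu(u)=\lambda,\qquad \nabla_\nu\nu=0,\qquad \nabla_X\nu=hX\quad(X\perp\nu). \tag{3}$$

A *gradient line* is a maximal integral curve $\gamma:(a,b)\to\Omega$ of $\nu$. By (3) it is a unit speed geodesic, and by completeness it extends as a geodesic to all of $\mathbb R$. By maximality, a finite endpoint of $(a,b)$ is mapped to a critical point of $F$. Thus $u\to0$ at any finite endpoint.

Primes will denote derivatives along $\gamma$. Since $\nabla_\nu\nu=0$, the endomorphism $S=\nabla\nu$ satisfies the Riccati equation $\nabla_\nu S+S^2+\operatorname{Rm}(\cdot,\nu)\nu=0$. Taking the trace gives
$$h'=-h^2-\frac\lambda m. \tag{4}$$
Put $w=u+mh$. By (1) we have $\lambda=C-u^2-muh$. Together with (3) and (4), this yields the planar system
$$\boxed{\;u'=C-uw,\qquad w'=-\frac{(w-u)^2}{m}.\;} \tag{5}$$

We will use the following elementary fact, in which $c>0$ and $1/\infty=0$:
$$y'\le-cy^2\ \text{ on }(\alpha,\beta)\quad\Longrightarrow\quad-\frac1{c(\beta-t)}\le y(t)\le\frac1{c(t-\alpha)} . \tag{6}$$
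Indeed, $y$ is nonincreasing, and $(1/y)'\ge c$ wherever $y\neq0$. Integrate this inequality to the left of $t$ if $y(t)>0$, and to the right of $t$ if $y(t)<0$.

## 3. Three lemmas

**Lemma 1.** *On every gradient line, $b=\infty$, $\lambda\ge0$ and $h\ge0$. If $a=-\infty$, then $\operatorname{Ric}=0$ along the line. Moreover $\operatorname{Ric}\ge0$ on all of $M$.*

*Proof.* Suppose that $\lambda(t_0)<0$ for some $t_0$. Differentiating $\lambda=C-uw$ gives
$$\lambda'+w\lambda=-uw'\ge0 .$$
So $\lambda e^{\int w}$ is nondecreasing, and $u'=\lambda<0$ on $(a,t_0]$. Hence $u\ge u(t_0)>0$ on this interval, which forces $a=-\infty$.

Both $u$ and $w$ are now nonincreasing on $(-\infty,t_0]$. As $t\to-\infty$ they increase to limits $u_*>0$ and $w_*$, possibly equal to $+\infty$. By (5) and the Cauchy–Schwarz inequality, $z=2u+mw$ satisfies
$$z'=2C-u^2-w^2\le2C-\frac{z^2}{m^2+4}.$$
If either limit were infinite, then $z\to+\infty$ as $t\to-\infty$. We would then have $z>0$ and $z'\le-cz^2$ on some interval $(-\infty,t_1)$ for some $c>0$, contrary to (6).

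So both limits are finite, and $(u_*,w_*)$ is an equilibrium of (5). This means that $w_*=u_*>0$ and $u_*w_*=C$. But then at $t_0$ we have
$$uw\le uw_*\le u_*w_*=C,$$
that is, $\lambda(t_0)\ge0$. This is a contradiction.

Thus $u'=\lambda\ge0$, so $u$ cannot tend to $0$ at $b$, and $b=\infty$. By (4) we have $h'\le-h^2$, and (6) gives
$$0\le h\le\frac1{t-a}.$$
If $a=-\infty$, then $h\equiv0$. In that case $\mu\equiv0$, and $\lambda\equiv0$ by (4), so $\operatorname{Ric}=0$ along the line.

By (2) we now have $\operatorname{Ric}\ge0$ on $\Omega$, and hence on $\overline\Omega$. Outside $\overline\Omega$ the function $F$ is locally constant, so $\operatorname{Ric}=\nabla^2F=0$ there. ∎

**Lemma 2.** *Let $\gamma$ be a gradient line with $a>-\infty$, parametrized so that $a=0$, and let $p=\gamma(0)$. Then $C>0$ and $\nabla^2F=\frac Cn\,g$ at $p$. Moreover $h=1/t+O(t)$ as $t\downarrow0$.*

*Proof.* Evaluating (1) at a point of $\Omega$ and using $\operatorname{Ric}\ge0$ shows that $C>0$. The formulas
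$$u=(F\circ\gamma)',\qquad\lambda=u'=\operatorname{Ric}(\gamma',\gamma'),\qquad\mu=(R-\lambda)/m$$
extend $u,\lambda,\mu$ smoothly to all $t\in\mathbb R$, with $u(0)=0$. Since $m\mu$ is the trace of $\operatorname{Ric}$ on $(\gamma')^\perp$, Lemma 1 shows that $\mu\ge0$ on *both* sides of $t=0$.

Suppose that $\mu(0)=0$. Then $0$ is a minimum point of $\mu$, so $\mu=O(t^2)$. Also $u'(0)=R(p)=C>0$. Therefore $w=u+m\mu/u\to0$ as $t\downarrow0$. This is impossible, because on $(0,\infty)$ the function $w$ is nonincreasing and satisfies $w\ge u>0$.

So $\mu(0)>0$, and $k=u/\mu$ is smooth near $0$ with $k(0)=0$. For small $t>0$ we have $k=1/h$, and (4) becomes
$$k'=1+\frac{\lambda k^2}{m}=1+O(t^2).$$
Hence $k=t+O(t^3)$. This gives $h=1/t+O(t)$, and also $\lambda(0)=u'(0)=\mu(0)$. Letting $t\downarrow0$ in (2), we see that $\nabla^2F=\operatorname{Ric}$ is a multiple of $g$ at $p$. Its trace is $R(p)=C$. ∎

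**Lemma 3.** *For given $m$ and $C$, the system (5) has at most one solution on $(0,\infty)$ such that $u\to0$ and $w-m/t\to0$ as $t\downarrow0$.*

*Proof.* In terms of $q=w-m/t$, the system reads
$$u'=-\frac{mu}{t}+C-uq,\qquad q'=-\frac{2(q-u)}{t}-\frac{(q-u)^2}{m}.$$
Let $(x,y)$ be the difference of two such solutions $(u,q)$, and fix $T>0$. Both solutions are bounded on $(0,T]$. So there is a constant $L$ such that, on this interval,
$$(x^2+y^2)'\le-\frac2t\,(mx^2-2xy+2y^2)+L(x^2+y^2).$$
The singular term has a favourable sign, since
$$mx^2-2xy+2y^2=(m-1)x^2+(x-y)^2+y^2\ge0 .$$
Thus $e^{-Lt}(x^2+y^2)$ is nonincreasing. It is nonnegative and tends to $0$ as $t\downarrow0$, so it vanishes on $(0,T]$. ∎

## 4. Proof of the theorem

**The Ricci-flat case.** If $\operatorname{Ric}\equiv0$, then $\nabla F$ is parallel. If $\nabla F=0$, we are in case 1. Otherwise $u$ is a positive constant and $\nu$ is a parallel unit field on $M$. Its flow $\Phi_t$ is complete, consists of isometries, and satisfies $F\circ\Phi_t=F+ut$. With $N=F^{-1}(0)$, the map $(x,t)\mapsto\Phi_t(x)$ is therefore an isometry from $N\times\mathbb R$ onto $M$. The factor $N$ is Ricci-flat because $M$ is. This is case 2.

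From now on suppose that $\operatorname{Ric}\not\equiv0$. Since $\operatorname{Ric}$ vanishes outside $\overline\Omega$, it is nonzero at some point of $\Omega$. By Lemma 1, the gradient line through that point has $a>-\infty$. By Lemma 2, it starts at a critical point $p$ where $\nabla^2F=\frac Cn g$, with $C>0$. Replacing $g$ by $Cg$, we may assume that $C=1$.

**Every geodesic from $p$ is a gradient line.** Let $r$ be the distance from $p$. Near $p$ we have $\nabla F=\frac rn\nabla r+O(r^2)$. So there is a normal ball $B$ about $p$ such that $B\setminus\{p\}\subset\Omega$ and $\nu(r)\ge\frac12$ on $B\setminus\{p\}$.

Follow the gradient line through any point of $B\setminus\{p\}$ backwards. The function $r$ decreases at rate at least $\frac12$, so the line stays in $B$ and reaches $p$ in finite time. Since it is a geodesic, it is radial. Hence $\nu=\nabla r$ on $B\setminus\{p\}$. Gradient lines are geodesics with $b=\infty$, so for every unit vector $\theta\in T_pM$ the curve
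$$\gamma_\theta(t)=\exp_p(t\theta),\qquad 0<t<\infty,$$
is a gradient line.

**The metric in polar coordinates.** Along each $\gamma_\theta$, Lemma 2 gives $u\to0$ and $w-m/t=u+m(h-1/t)\to0$ as $t\downarrow0$. By Lemma 3, the function $h(t)=(w-u)/m$ is the same for every $\theta$, and it depends only on $n$.

For $\xi\perp\theta$, let $J(t)=(d\exp_p)_{t\theta}(t\xi)$. This is the variation field of a family of integral curves of $\nu$, and $J\perp\nu$ by the Gauss lemma. So (3) gives
$$\nabla_tJ=\nabla_J\nu=hJ .$$
Since $|J(t)|/t\to|\xi|$ as $t\downarrow0$, it follows that $|J(t)|=\varphi(t)|\xi|$, where
$$\varphi(t)=t\exp\int_0^t\Big(h(s)-\frac1s\Big)\,ds>0 .$$
Therefore $\exp_p$ is a local diffeomorphism, and
$$\exp_p^*g=dt^2+\varphi(t)^2\,g_{S^{n-1}} . \tag{7}$$

The metric (7) is complete by the Hopf–Rinow theorem, because the straight lines through the origin are geodesics. So $\exp_p$ is a Riemannian covering. Each $\gamma_\theta$ lies in $\Omega$ and $p\notin\Omega$, so $\exp_p^{-1}(p)=\{0\}$. The covering therefore has one sheet, and $(M,g)$ is isometric to $\mathbb R^n$ with the metric (7).

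**Identification.** We have shown that every complete gradient steady soliton that satisfies (2) and is not Ricci-flat is, after scaling, isometric to the metric (7). This metric depends only on $n$. The Bryant soliton is complete and not Ricci-flat, and it satisfies (2) by rotational symmetry. So it too is isometric to (7) after scaling, and we are in case 3. ∎

**Remark.** Locally conformally flat gradient solitons have $D=0$ [5], and a Ricci-flat, locally conformally flat metric is flat. The argument therefore also reproves the theorem of [4, 7], which both earlier proofs quote: a complete locally conformally flat gradient steady soliton of dimension $n\ge3$ is flat or, up to scaling, the Bryant soliton.

## References

1. R. L. Bryant, *Ricci flow solitons in dimension three with SO(3)-symmetries*, unpublished note, 2005.
2. M. Buzano, A. S. Dancer, M. Gallaugher and M. Wang, *A family of steady Ricci solitons and Ricci-flat metrics*, arXiv:1309.6140.
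3. H.-D. Cao, G. Catino, Q. Chen, C. Mantegazza and L. Mazzieri, *Bach-flat gradient steady Ricci solitons*, Calc. Var. Partial Differential Equations 49 (2014), 125–138.
4. H.-D. Cao and Q. Chen, *On locally conformally flat gradient steady Ricci solitons*, Trans. Amer. Math. Soc. 364 (2012), 2377–2391.
5. H.-D. Cao and Q. Chen, *On Bach-flat gradient shrinking Ricci solitons*, Duke Math. J. 162 (2013), 1149–1169.
6. H.-D. Cao and J. Yu, *On complete gradient steady Ricci solitons with vanishing D-tensor*, Proc. Amer. Math. Soc. 149 (2021), 1733–1742.
7. G. Catino and C. Mantegazza, *The evolution of the Weyl tensor under the Ricci flow*, Ann. Inst. Fourier 61 (2011), 1407–1435.
8. B.-L. Chen, *Strong uniqueness of the Ricci flow*, J. Differential Geom. 82 (2009), 363–382.
9. B. Chow et al., *The Ricci Flow: Techniques and Applications. Part I: Geometric Aspects*, Math. Surveys Monogr. 135, Amer. Math. Soc., 2007.
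10. A. S. Dancer, S. J. Hall and M. Y. Wang, *Cohomogeneity one shrinking Ricci solitons: an analytic and numerical study*, arXiv:1105.6195.
11. R. S. Hamilton, *The formation of singularities in the Ricci flow*, Surveys in Differential Geometry, Vol. II, International Press, 1995, 7–136.
12. J. Kim, *Classification of gradient Ricci solitons with harmonic Weyl curvature*, J. Geom. Anal. 35 (2025), article 139.
13. T. Li and J. Yu, *Complete gradient Ricci solitons with zero radial Weyl curvature*, arXiv:2605.21078.
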